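\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Branch}{\mathrm{Branch}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oK}{\bar{K}}

\title[Conjugate points on ramified covers]{Conjugate points on ramified covers of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Bary-Soroker, Fehm and Petersen, on the weak Hilbert property of abelian varieties over abelian extensions and of elliptic curves over torsion fields. Both are deduced from one lemma, which turns an inclusion of residue fields into an inclusion of branch loci.
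\end{abstract}

\maketitle

\section{Introduction}

\noindent
Over a number field, the literal analogue of Hilbert's irreducibility theorem fails for abelian varieties, because of their unramified covers. Corvaja and Zannier therefore proposed to consider only ramified ones:

\begin{definition}[\cite{CZ}]
Let $X$ be a smooth proper variety over a field $K$ of characteristic zero. One says that $X$ has the \emph{weak Hilbert property} WHP if, given finitely many ramified covers $\pi_i\colon Y_i\to X$ (Definition~\ref{def:cover}), the points of $X(K)$ that lie in none of the sets $\pi_i(Y_i(K))$ are Zariski-dense in $X$.
\end{definition}

Over finitely generated fields, the basic result is \cite[Theorem~1.3]{CDJLZ}:

\begin{theorem}[Corvaja--Demeio--Javanpeykar--Lombardo--Zannier]\label{thm:base}
If $A$ is an abelian variety over a finitely generated field $K$ of characteristic zero and $A(K)$ is Zariski-dense, then $A$ has WHP.
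\end{theorem}

Bary-Soroker, Fehm and Petersen \cite{BFP} passed from there to two kinds of infinite extensions, obtaining counterparts of theorems of Kuyk \cite{Kuyk} and Jarden \cite{Jarden} on Hilbertian fields. For later work on infinite extensions see \cite{BFPsmall,GP} and the survey \cite{survey}. The purpose of this note is to give short proofs of the two theorems of \cite{BFP}. The first one comes out with a weaker hypothesis:

\begin{theorem}\label{thm:abelian}
Let $A$ be an abelian variety over a finitely generated field $K$ of characteristic zero, and let $L/K$ be an abelian extension. Suppose that for every nonzero homomorphic image $A_0$ of $A_L$, the group $A_0(L)$ is neither torsion nor finitely generated. Then $A_L$ has WHP.
\end{theorem}

The hypothesis holds if $\dim_\Q(A_0(L)\otimes\Q)=\infty$ for all such $A_0$, and this case is \cite[Theorem~1.4]{BFP}. We also recover \cite[Corollary~1.6]{BFP}:

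\begin{corollary}\label{cor:E}
Every elliptic curve over $\Q$ has WHP over $\Q^{\rm ab}$.
\end{corollary}

The second theorem concerns the field generated by the torsion points of an abelian variety. For $k=\Q$ it is \cite[Theorem~1.7]{BFP}, where $A\neq0$ is tacitly assumed.

\begin{theorem}\label{thm:tor}
If $E$ is an elliptic curve over $\Q$ and $A$ is a nonzero abelian variety over a number field $k$, then $E$ has WHP over $k(A_{\rm tor})$.
\end{theorem}

The proofs in \cite{BFP} follow the method of Haran \cite{Haran} and produce irreducible fibers. For this, the problem is first reduced to Galois covers without unramified subcovers. Then purity of the branch locus gives linear disjointness of conjugate covers, the resulting Galois groups are embedded into wreath products, and these are specialized by the irreducibility theorem \cite[Theorem~1.4]{CDJLZ}. Our proofs need none of these steps. We work with the given covers, and compare the field of definition of a hypothetical $L$-point with those of its Galois conjugates. From \cite{CDJLZ} we use only Theorem~\ref{thm:base}, which for elliptic curves over number fields is immediate from Faltings' theorem. Serre's independence theorem, on which the original proof of Theorem~\ref{thm:tor} relies, is not needed either.

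Several ideas are taken from earlier work. Translating a cover so as to separate its branch locus from the conjugate ones, and controlling this by a stabilizer, is from \cite{BFP}, where \cite{Zannier} is named as a precedent. So is the use of a sum of two quadratic points of Frey--Jarden type \cite{FreyJarden} for Theorem~\ref{thm:tor}. Playing a fiber off against a conjugate fiber goes back to Weissauer's theorem on Hilbertian fields \cite{Weissauer,Fried}. Lemma~\ref{lem:key} is a variant of the usual argument with decomposition groups \cite[Prop.~3.3.1]{Serre}. Commuting normal subgroups, as in Lemma~\ref{lem:commutator}, are the mechanism behind \cite{HJ,Haran}, and were applied to torsion fields in \cite{Jarden}.

Section~\ref{sec:prelim} lists the standard facts that we use, and Section~\ref{sec:strategy} contains the argument common to both theorems. Theorem~\ref{thm:abelian} and its corollary are proved in Section~\ref{sec:abelian}, and Theorem~\ref{thm:tor} in Section~\ref{sec:tor}.

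\section{Definitions and preliminaries}\label{sec:prelim}

\noindent
All fields have characteristic zero. Algebraic extensions of $K$ are taken inside a fixed algebraic closure $\oK$, and closed subsets of varieties are identified with their sets of $\oK$-points.

\begin{definition}\label{def:cover}
Varieties are integral, separated and of finite type over a field. By a \emph{cover} $\pi\colon Y\to X$ we mean a finite surjective morphism between normal varieties. Its \emph{branch locus} $\Branch(\pi)$ is the complement of the largest open subset of $X$ over which $\pi$ is \'etale. This is a proper closed subset whose formation commutes with extension of the base field, and $\pi$ is \emph{ramified} if it is nonempty. A finite extension $F$ of $K(X)$ is \emph{unramified over} a nonempty open $V\subseteq X$ if the normalization of $V$ in $F$ is \'etale over $V$.
\end{definition}

\begin{remark}\label{rem:covers}
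We use three facts on covers of a normal $K$-variety $X$.
\begin{enumerate}[(a)]
\item Composita and subextensions of extensions of $K(X)$ that are unramified over $V$ are again unramified over $V$ \cite[Exp.~I, \S10 and Exp.~V, 8.2]{SGA1}.
\item Let $Z$ be the normalization of $X$ in a finite Galois extension $F/K(X)$ with group $G$. Then $G$ is transitive on the fibers of $Z(\oK)\to X(\oK)$, and for $H\leq G$ the quotient $Z/H$ is the normalization of $X$ in $F^H$. Consider a closed point of $Z$ above a point of $X(K)$ outside the branch locus, with residue field $\kappa$ and stabilizer $D\leq G$. Then $\kappa/K$ is Galois, $D\to\Gal(\kappa/K)$ is an isomorphism, and the image of the point in $Z/H$ has residue field $\kappa^{D\cap H}$ \cite[Exp.~V, \S\S1--2]{SGA1}.
\item If $L/K$ is algebraic, any finitely many ramified covers of $X_L$ arise by base change from ramified covers of $X_{K'}$, for some finite extension $K'$ of $K$ in $L$.
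\end{enumerate}
\end{remark}

\begin{remark}\label{rem:av}
Let $A$ be an abelian variety over $K$. Poincar\'e's reducibility theorem \cite[Prop.~12.1]{Milne} has the following consequences. First, $A$ is a sum of simple abelian subvarieties, each of which is a homomorphic image of $A$. Second, for every surjective homomorphism $q\colon A\to A_0$ there are $m\geq1$ and a homomorphism $r\colon A_0\to A$ such that $q\circ r$ is multiplication by $m$. We also recall that $A(K)$ is finitely generated if $K$ is (Mordell--Weil--N\'eron, \cite[Ch.~6, Thm.~1]{Lang}).
\end{remark}

\begin{lemma}\label{lem:stab}
Let $B$ be a nonempty proper closed subset of an abelian variety $A$ over $K$. Then
$$
 \Stab(B):=\{a\in A(\oK): B+a\subseteq B\}
$$
is a proper closed subgroup of $A$, defined over $K$.
\end{lemma}

\begin{proof}
The set $\Stab(B)=\bigcap_{b\in B}(B-b)$ is closed, proper and Galois-stable. It contains $0$ and is stable under addition. If $a\in\Stab(B)$, the chain of closed sets $B\supseteq B+a\supseteq B+2a\supseteq\cdots$ becomes stationary. Hence $B+a=B$, and so $-a\in\Stab(B)$.
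\end{proof}

\section{Strategy of proof}\label{sec:strategy}

\noindent
Let $\pi\colon Y\to A$ be a cover over $K$ with branch locus $B$, and let $L/K$ be abelian. We fix $t\in A(L)$ and consider the points $c+t$ with $c\in A(K)$. If $y\in Y(L)$ lies above $c+t$, then $\sigma y$ lies above $c+\sigma t$ for every $\sigma\in\Gal(L/K)$. Thus $y$ and $\sigma y$ lie above the same point $c$ on two translates of $\pi$, and they have the same field of definition because $L/K$ is abelian. For suitable $c$, the next lemma shows that this forces $B-t=B-\sigma t$. So it is enough to choose $t$ and $\sigma$ for which these two sets differ. Over torsion fields we argue in the same way with three conjugates of $y$.

\begin{lemma}\label{lem:key}
Let $X$ be a smooth proper geometrically integral $K$-variety with WHP, let $M/K$ be a finite extension, and let $\mathcal F$ be a finite set of covers of $X_M$. Then there is a Zariski-dense set of $c\in X(K)$ with the following property. Whenever $\pi_j\colon Y_j\to X_M$ belongs to $\mathcal F$ and $y_j\in Y_j(\oK)$ lies above $c$ for $j=0,\dots,m$,
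$$
 M(y_0)\subseteq M(y_1,\dots,y_m)
 \quad\Longrightarrow\quad
 \Branch(\pi_0)\subseteq\bigcup_{j=1}^m\Branch(\pi_j).
$$
\end{lemma}

\begin{proof}
Choose a finite Galois extension $F/K(X)$ that contains $M(X)$ and into which the function fields of all covers in $\mathcal F$ embed over $M(X)$. Let $G$ be its Galois group and $Z$ the normalization of $X$ in $F$. The cover $Z\to X$ factors through $X_M$, which makes $Z$ an $M$-variety. By WHP, there is a Zariski-dense set of $c\in X(K)$ that lie outside the branch locus of $Z\to X$ and lift to a $K$-point on none of the \emph{ramified} covers among the $Z/H\to X$, $H\leq G$. We show that every such $c$ has the stated property.

Fix a $\oK$-point $z$ of the $M$-variety $Z$ above $c$, and let $D\leq G$ be the stabilizer of the underlying closed point. By Remark~\ref{rem:covers}(b), the image of $z$ in $Z/D$ is $K$-rational. So $Z/D\to X$ is \'etale by the choice of $c$, and hence $MF^D/M(X)$ is unramified over $X_M$.

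For each $j$ there is a surjective $X_M$-morphism $f_j\colon Z\to Y_j$. The group $\Gal(F/M(X))$ is transitive on the $\oK$-points above $c$, so after composing $f_j$ with one of its elements we have $f_j(z)=y_j$. Then $f_j$ identifies $Y_j$ with $Z/H_j$ for some $H_j\leq\Gal(F/M(X))$, and $M(y_j)=M(z)^{D\cap H_j}$ by Remark~\ref{rem:covers}(b). The inclusion $M(y_0)\subseteq M(y_1,\dots,y_m)$ therefore gives $D\cap H_1\cap\dots\cap H_m\subseteq H_0$, that is,
$$
 F^{H_0}\subseteq (MF^D)\,F^{H_1}\cdots F^{H_m}.
$$
Each factor on the right is unramified over $X_M\setminus\bigcup_{j=1}^m\Branch(\pi_j)$. By Remark~\ref{rem:covers}(a), so is $F^{H_0}$, the function field of $Y_0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $A$ be an abelian variety over $K$ with WHP, and let $L/K$ be a Galois extension. For $i=1,\dots,n$, let $\pi_i\colon Y_i\to A$ be a cover with branch locus $B_i$ such that $(Y_i)_L$ is integral. Suppose that there are $t\in A(L)$ and nonempty finite sets $\Sigma_i\subseteq\Gal(L/K)$ such that, for every $i$,
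\begin{enumerate}[{\rm(i)}]
\item $B_i-t\not\subseteq\bigcup_{\sigma\in\Sigma_i}(B_i-\sigma t)$, and
\item $K(y)\subseteq K(\sigma y:\sigma\in\Sigma_i)$ for all $y\in Y_i(L)$.
\end{enumerate}
Then $A(L)\setminus\bigcup_{i=1}^n\pi_i(Y_i(L))$ is Zariski-dense in $A_L$.
\end{proposition}

\begin{proof}
Let $M\subseteq L$ be the finite extension of $K$ generated by the conjugates of $t$. For each $i$ and each conjugate $s$ of $t$, the morphism
$$
 \pi_{i,s}\colon (Y_i)_M\longrightarrow A_M,\qquad y\longmapsto\pi_i(y)-s
$$
is a cover with branch locus $B_i-s$. Let $c\in A(K)$ be one of the points that Lemma~\ref{lem:key} provides for these covers.

Suppose that $c+t=\pi_i(y)$ with $y\in Y_i(L)$. Then $\pi_{i,t}(y)=c$. Since $\pi_i$ and $c$ are defined over $K$, also $\pi_{i,\sigma t}(\sigma y)=c$ for all $\sigma\in\Sigma_i$. By (ii) we have $M(y)\subseteq M(\sigma y:\sigma\in\Sigma_i)$, so the lemma contradicts (i). Hence $c+t\notin\bigcup_i\pi_i(Y_i(L))$. The points $c$ are rational and dense in $A$, so they are dense in $A_L$, and so are the points $c+t$.
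\end{proof}

\section{Abelian extensions}\label{sec:abelian}

\noindent
For abelian extensions condition (ii) is automatic, and it only remains to find $t$. We use Neumann's lemma \cite[(4.1)]{Neumann}: no group is a finite union of subgroups of infinite index.

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Write $A_L$ as a sum of simple abelian subvarieties. By Remark~\ref{rem:av} and the hypothesis, each of them has an $L$-point of infinite order, and by simplicity this point generates a dense subgroup of it. Now let finitely many ramified covers of $A_L$ be given. After replacing $K$ by a finite extension in $L$, the chosen points lie in $A(K)$ and the covers come from ramified covers $\pi_i\colon Y_i\to A$ (Remark~\ref{rem:covers}(c)). Then $A(K)$ is dense, so $A$ has WHP by Theorem~\ref{thm:base}.

Let $B_i=\Branch(\pi_i)$. By Lemma~\ref{lem:stab}, $A_i:=A/\Stab(B_i)$ is a nonzero abelian variety over $K$. Let $q_i\colon A\to A_i$ be the quotient map and put
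$$
 T_i=\{t\in A(L):q_i(t)\in A_i(K)\}.
$$
By Remark~\ref{rem:av}, $q_i(A(L))$ contains $mA_i(L)$ for some $m\geq1$. Since multiplication by $m$ has finite kernel and $A_i(L)$ is not finitely generated, $q_i(A(L))$ is not finitely generated. Its subgroup $q_i(T_i)\subseteq A_i(K)$ is finitely generated, and so has infinite index. Thus $T_i$ has infinite index in $A(L)$, and by Neumann's lemma there is $t\in A(L)\setminus\bigcup_iT_i$.

For each $i$ choose $\sigma_i\in\Gal(L/K)$ that moves $q_i(t)$. Then $\sigma_it-t\notin\Stab(B_i)$, which says that $B_i-t\not\subseteq B_i-\sigma_it$. For $y\in Y_i(L)$ the extension $K(y)/K$ is Galois, because $L/K$ is abelian, so $K(\sigma_iy)=K(y)$. Proposition~\ref{prop:criterion} with $\Sigma_i=\{\sigma_i\}$ completes the proof.
\end{proof}

The following points, which were used in \cite{FreyJarden}, serve both for the corollary and in the next section.

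\begin{lemma}\label{lem:points}
Let $E$ be the elliptic curve $Y^2=f(X)$, where $f\in\mathbb Z[X]$ is a monic cubic, and for a prime number $p$ let $t_p=\big(1/p,\sqrt{f(1/p)}\big)$. Then $\Q(t_p)$ is a quadratic field ramified at $p$, the conjugates of $t_p$ are $\pm t_p$, and $t_p$ has infinite order for all large $p$.
\end{lemma}

\begin{proof}
The first two claims hold because $f(1/p)$ has $p$-adic valuation $-3$. The height of the $X$-coordinate is bounded on the torsion points of $E(\bar\Q)$ \cite[Thm.~VIII.9.3]{Silverman}, whereas for $t_p$ it equals $\log p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Every elliptic curve $E$ over $\Q$ has a model as in Lemma~\ref{lem:points}. The points $t_p$ lie in $E(\Q^{\rm ab})$, they are not all torsion, and no number field contains all the fields $\Q(t_p)$. So $E(\Q^{\rm ab})$ is neither torsion nor finitely generated. The same then holds for its image under any isogeny, and Theorem~\ref{thm:abelian} applies.
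\end{proof}

\section{Torsion fields of abelian varieties}\label{sec:tor}

\noindent
Here condition (ii) comes from a computation with commutators.

\begin{lemma}\label{lem:commutator}
Let $L/K$ be a Galois extension, and let $\sigma,\tau\in\Gal(L/K)$ lie in normal subgroups $N,N'$ respectively, where $N\cap N'=1$. Then every $L$-point $y$ of a $K$-variety satisfies $K(y)\subseteq K(\sigma y,\tau y,\sigma\tau y)$.
\end{lemma}

\begin{proof}
Write $\gamma^\rho=\rho^{-1}\gamma\rho$. If $\gamma\in\Gal(L/K)$ fixes $\sigma y$, $\tau y$ and $\sigma\tau y$, then $\gamma^\sigma$, $\gamma^\tau$ and $\gamma^{\sigma\tau}$ fix $y$. The commutator $\nu=\gamma^{-1}\gamma^\sigma$ lies in $N$, so it commutes with $\tau\in N'$. Hence $\nu=\nu^\tau=(\gamma^\tau)^{-1}\gamma^{\sigma\tau}$ fixes $y$, and so does $\gamma=\gamma^\sigma\nu^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $L=k(A_{\rm tor})$. A polarization of $A$ maps $A_{\rm tor}$ onto the torsion of the dual abelian variety. As $A\neq0$, the Weil pairing \cite[\S16]{Milne} then shows that $L$ contains all roots of unity, hence all quadratic fields. So the points $t_p$ of Lemma~\ref{lem:points} lie in $E(L)$. Given finitely many ramified covers of $E_L$, we can therefore choose a number field $k\subseteq K\subseteq L$ such that $E(K)$ is infinite and the covers come from ramified covers $\pi_i\colon Y_i\to E_K$. By Theorem~\ref{thm:base}, $E_K$ has WHP. The branch loci $B_i$ of the $\pi_i$ are finite and nonempty. Let $\Delta$ be the finite set of all differences $b-b'$ with $b,b'\in B_i$ for some $i$.

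For a prime $p$, let $N_p$ be the normal subgroup of $\Gal(L/K)$ consisting of the elements that fix $A[\ell^\infty]$ pointwise for all primes $\ell\neq p$. Clearly $N_p\cap N_q=1$ for $p\neq q$. Let $I_p\leq\Gal(L/K)$ be the inertia group of some prime of $L$ above $p$. For large $p$, the following two statements hold.
\begin{itemize}
\item $I_p\subseteq N_p$. Indeed, $A$ has good reduction above $p$, so its torsion of order prime to $p$ is unramified there \cite[Theorem~1]{ST}.
\item Some element of $I_p$ maps $t_p$ to $-t_p$. Indeed, $p$ is unramified in $K$ but ramified in $\Q(t_p)$.
\end{itemize}

The points $t_p$ are distinct, and multiplication by $2$ has finite fibers. So we can choose a large prime $p$, and then a large prime $q\neq p$ unramified in $K(t_p)$, such that
$$
 2t_p,\ 2t_q,\ 2t_p+2t_q\notin\Delta.
$$
Take $\sigma\in I_p$ with $\sigma t_p=-t_p$ and $\tau\in I_q$ with $\tau t_q=-t_q$, and note that $\tau t_p=t_p$. Put $t=t_p+t_q$ and $\Sigma=\{\sigma,\tau,\sigma\tau\}$. Every $\rho\in\Sigma$ maps $t_p$ to $\pm t_p$ and $t_q$ to $\pm t_q$, with at least one minus sign. Hence $t-\rho t\in\{2t_p,2t_q,2t_p+2t_q\}$, and so the nonempty set $B_i-t$ is disjoint from $B_i-\rho t$. This is condition (i) of Proposition~\ref{prop:criterion} for $\Sigma_i=\Sigma$. Condition (ii) is Lemma~\ref{lem:commutator} with $N=N_p$ and $N'=N_q$. The proposition now gives the theorem.
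\end{proof}

\begin{remark}
The same criterion shows that an abelian variety $A$ over a number field $K$, with $A(K)$ dense, has WHP over its own torsion field $L=K(A_{\rm tor})$. As before, we may assume that the given ramified covers are defined over $K$, with branch loci $B_i$. By a theorem of Serre (see \cite[Th\'eor\`eme~3]{Wintenberger}), there is $e\geq1$ such that for every $\lambda\in\hat{\mathbb Z}^\times$ some $\sigma\in\Gal(L/K)$ acts on $A_{\rm tor}$ as $\lambda^e$. Choose $\lambda$ with $2$-adic component $3$. Then $\sigma$ is central, so (ii) holds for $\Sigma_i=\{\sigma\}$. Since $A[2^\infty]$ is divisible and dense, it contains a point $t$ with $\sigma t-t=(3^e-1)t\notin\bigcup_i\Stab(B_i)$, which is (i).
\end{remark}

\end{document}
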